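\documentclass[10pt,twoside]{article}

\usepackage{amsmath,amsthm,amssymb}

\oddsidemargin=\evensidemargin
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\bG}{\bar G}
\newcommand{\bg}{\bar g}

\begin{document}
\title{Groups of disk knots by ambient surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The group of a locally-flat disk knot in $D^n$ receives a homomorphism from the group of its boundary sphere knot. For $n\geq 6$, Friedman determined exactly which homomorphisms occur. We give an elementary proof of his theorem, including its smooth form. The ambient disk stays fixed, and the knot is obtained from the trivial one by attaching embedded handles in cancelling pairs. The proof uses neither the h-cobordism theorem nor Kervaire's characterization of sphere knot groups, which it recovers along the way.
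\end{abstract}

\section{Introduction}

Kervaire \cite{Ke} characterized the groups of sphere knots in $S^m$, $m\geq 5$, by four algebraic conditions. Friedman \cite[Theorem 3.2]{F} proved the relative version: for $n\geq 6$, a homomorphism $\phi:G\to\bG$ is the map from the group of $\bd J\subset S^{n-1}$ to the group of a disk knot $J\subset D^n$ exactly when both groups satisfy Kervaire's conditions and $\phi$ carries some normal generator of $G$ to a normal generator of $\bG$. This also classifies the group pairs of PL sphere knots with point singularities. In this paper we give a simpler proof of Friedman's theorem.

The proof in \cite{F}, like Kervaire's, builds the complement first. It models $\phi$ by a pair of $3$-complexes, thickens these to stably parallelizable handlebodies of dimensions $n$ and $n+1$, computes the homology of the boundaries, and attaches a last handle. The Poincar\'e conjecture and the h-cobordism theorem are then needed to recognize the result as a disk. Ye \cite{Ye} derives Kervaire's theorem from a manifold version of the plus construction, and there too the ambient manifold is produced by surgery. We leave the ambient manifold alone and do surgery on the knot. There is then no complex to thicken, no stable framing to maintain, no homology of a manifold to compute, and no disk to recognize.

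The paper is arranged as follows.

In Section \ref{S: prelim}, we use the van Kampen theorem to find how an embedded handle changes the group of a codimension two submanifold. A $0$-handle adds a generator, a $1$-handle (a tube) identifies two meridians, and a $2$-handle changes nothing.

In Section \ref{S: groups}, we prove the theorem. The main point is this. If a knot group with meridian $\mu$ maps onto a Kervaire group, then the kernel is normally generated by commutators $[s,\mu]$ \emph{with $s$ itself in the kernel} (Lemma \ref{L: kernel}). Each relation $[s,\mu]=1$ can be imposed by a tube that follows $s$. Once all the tubes are in place, each $s$ has become null-homotopic, and the disk that it bounds is the core of a $2$-handle cancelling its tube. So we have a knot again, with the new group (Proposition \ref{P: change}). Doing this once in $S^{n-1}$ and once in $D^n$ gives the classification (Theorem \ref{T: class}). A consequence for $n=5$ is recorded in Corollary \ref{C: prescribed}.

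The ingredients have a history. Ambient surgery in knot theory goes back to Kervaire \cite{Ke2}, and its effect on complements is standard \cite[\S 6.2]{GS}. The closest geometric precedent we know is Sunukjian \cite[\S 4]{Su}, who attaches tubes to make the group cyclic and then twists push-offs of circles until they bound disks; we use the same twisting device. Yajima \cite{Ya} showed that Kervaire groups have Wirtinger presentations. Simon \cite{Si} and Kuz'min \cite{Ku} related such presentations, which describe the groups of knotted manifolds, to second homology, and Lemma \ref{L: kernel} is a variant of their algebra. What we add is the observation that the tubes supplied by this algebra can be cancelled whatever the target group, and its use to realize homomorphisms.

\section{Preliminaries and conventions}\label{S: prelim}

\paragraph{Basic definitions} Throughout, $M$ is $S^m$ or $D^m$ with $m\geq 5$. Submanifolds are compact, oriented, properly embedded, and smooth unless we say otherwise. A \emph{knot} in $M$ is a submanifold diffeomorphic to $S^{m-2}$ in the first case and to $D^{m-2}$ in the second. A \emph{concordance} from $K$ to $K'$ is a submanifold of $M\times I$, diffeomorphic to $K\times I$, that has ends $K$ and $K'$ and meets $\bd M\times I$ in $\bd K\times I$.

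If $F$ has codimension two in $M$ or in $M\times I$, we write $\pi(F)$ for the fundamental group of its complement. A \emph{meridian} is the class of a small positively oriented circle linking $F$, joined to the basepoint by a path called its \emph{tail}. Conjugates of meridians are meridians, and if $F$ is connected then all meridians are conjugate.

A \emph{weight element} of a group is an element whose normal closure is the whole group. A \emph{Kervaire group} is a group $G$ such that
\begin{enumerate}
\item $G$ is finitely presentable,
\item $H_1(G)\cong\Z$,
\item $H_2(G)=0$,
\item $G$ has a weight element.
\end{enumerate}

\paragraph{Standard facts} Besides general position, tubular neighborhoods, and the van Kampen theorem, the construction uses two facts. First, a $k$-handle and a $(k+1)$-handle cancel if the attaching sphere of the second meets the belt sphere of the first transversely in one point \cite[Proposition 4.2.9]{GS}. Second, a surjection of groups $H\to G$ with kernel $N$ gives an exact sequence \cite{St}
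\begin{equation}\label{E: five}
H_2(G)\longrightarrow N/[H,N]\longrightarrow H_1(H)\longrightarrow H_1(G).
\end{equation}

\paragraph{Ambient surgery} Let $F\subset M$ have codimension two and let $k\leq 2$. A \emph{$k$-handle} on $F$ is a set
\[
h=\{|u|\leq 1,\ |v|\leq 1,\ z=0\}\cong D^k\times D^{m-1-k}
\]
in the interior of $M$. Here $(u,v,z)\in\R^k\times\R^{m-1-k}\times\R$ are coordinates on a neighborhood of $h$ in which $F=\{|u|=1,\ z=0\}$. The \emph{core} of $h$ is $D^k\times 0$. We keep all handles away from the basepoint.

Every embedded $k$-disk $\Delta$ in the interior of $M$ that meets $F$ exactly in $\bd\Delta$, and orthogonally there, is the core of an arbitrarily thin handle. This is clear for $k=0$. For $k=1,2$, choose a unit vector field $z$ along $\bd\Delta$ normal to both $\Delta$ and $F$; one exists because the normal plane bundle of $F$ is oriented. It extends to a unit normal field on $\Delta$, since $\pi_{k-1}(S^{m-k-1})=0$. The complement of $z$ in the normal bundle of $\Delta$ is trivial, being a bundle over a disk, and it restricts to the normal bundle of $\bd\Delta$ in $F$. A tubular neighborhood now gives the coordinates.

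\emph{Surgery} along $h$ replaces $\bd D^k\times D^{m-1-k}\subset F$ by $D^k\times\bd D^{m-1-k}$, and produces a submanifold $F'$ with the same boundary as $F$. When $k=1$, we choose the signs of $z$ at the two ends of the core so that $F'$ inherits an orientation. Equivalently, $F$ crosses the $(u,z)$-plane with opposite signs at $u=1$ and $u=-1$. The \emph{trace} of the surgery is
\[
T=(F\times[-1,0])\cup(h\times 0)\cup(F'\times[0,1])\subset M\times[-1,1].
\]
Abstractly, it is $F\times I$ with a $k$-handle attached. We round the corners of $F'$ and $T$, which does not change the topology of their complements.

\begin{lemma}\label{L: surgery}
Inclusion induces an isomorphism $\pi(F')\cong\pi(T)$. The resulting homomorphism $\pi(F)\to\pi(F')$ sends the class of any loop missing $F\cup h$ to the class of the same loop, and it is
\begin{itemize}
\item for $k=0$, the inclusion of $\pi(F)$ in $\pi(F)*\langle x\rangle$, where $x$ is a meridian of the new sphere $\bd h$;
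\item for $k=1$, the quotient by the relation $x=y$, where $x$ and $y$ are meridians around the two ends of the core, and the tail of $y$ is the tail of $x$ followed by the core;
\item for $k=2$, an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y=M-(F\cup h)$ and, for small $\epsilon>0$, consider the open boxes
\[
U=\{|u|<1,\ |v|<1+\epsilon,\ |z|<\epsilon\},\qquad
U'=\{|u|<1+\epsilon,\ |v|<1,\ |z|<\epsilon\}.
\]
Then $M-F=Y\cup U$, and $Y\cap U=U-h\simeq S^{m-1-k}$ is simply connected. Hence $\pi_1(Y)\cong\pi(F)$.

Likewise $M-F'=Y\cup U'$, and $Y\cap U'=U'-h$ is homotopy equivalent to a $k$-sphere surrounding the core in the slice $v=0$. So $M-F'$ is, up to homotopy, $Y$ with a $(k+1)$-cell attached along this sphere. For $k=0$, the cell crosses $h$ once and supplies the meridian $x$. For $k=1$, the attaching circle encloses the two oppositely signed points of $F$ in the $(u,z)$-plane, so it represents $(xy^{-1})^{\pm1}$. For $k=2$, the cell has no effect on $\pi_1$.

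Finally, the complement of $T$ is the union of the open sets
\[
\bigl((M-F)\times[-1,0)\bigr)\cup\bigl(Y\times[-1,1]\bigr)
\quad\text{and}\quad
\bigl((M-F')\times(0,1]\bigr)\cup\bigl(Y\times[-1,1]\bigr).
\]
These deformation retract vertically to $M-F$ and $M-F'$, and they intersect in $Y\times[-1,1]$. Thus $\pi(T)=\pi(F)*_{\pi_1(Y)}\pi(F')=\pi(F')$.
\end{proof}

In particular, the homomorphism takes meridians to meridians. Any two meridians $x,y$ of $F$ can be identified by a $1$-handle: for the core, follow the tail of $x$ backwards and then the tail of $y$, and put this arc in general position. If we perform several surgeries and stack their traces, the van Kampen theorem shows that the last submanifold and the whole trace still have the same group.

\section{Knot groups}\label{S: groups}

We first recall why Kervaire's conditions are necessary. The argument is his \cite{Ke}.

\begin{theorem}\label{T: nec}
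If $K\subset M$ is a smooth or locally-flat PL knot, then $\pi(K)$ is a Kervaire group and each meridian is a weight element.
\end{theorem}

\begin{proof}
The complement $M-K$ has the homotopy type of a finite complex. By Alexander duality it has the homology of a circle (for a disk knot, first add the cone on the boundary pair). This gives conditions 1 and 2. An Eilenberg--Mac\,Lane space for $\pi(K)$ is obtained from $M-K$ by adding cells of dimension at least $3$, so $H_2(\pi(K))$ is a quotient of $H_2(M-K)=0$. Lastly, a loop in $M-K$ bounds a singular disk in $M$, which in general position crosses $K$ transversely at finitely many points. The loop is therefore a product of meridians and their inverses, and all meridians are conjugate.
\end{proof}

For the converse we need one algebraic lemma. It is the only place where we use the hypothesis $H_2(G)=0$.

\begin{lemma}\label{L: kernel}
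Let $H$ be a finitely generated group with weight element $\mu$, and let $N$ be the kernel of a surjection from $H$ to a Kervaire group $G$. Then $N$ is the normal closure of finitely many commutators $[s_1,\mu],\dots,[s_t,\mu]$ with each $s_j\in N$.
\end{lemma}

\begin{proof}
The cyclic group $H_1(H)$ maps onto $H_1(G)\cong\Z$, hence isomorphically. Since $H_2(G)=0$, the sequence \eqref{E: five} gives $N=[H,N]$.

Let $L\subset N$ be the normal closure of all $[s,\mu]$ with $s\in N$. In $H/L$, the centralizer of $N/L$ is a normal subgroup containing $\mu$, so it is the whole group. Thus $N=[H,N]\subset L$, and $N=L$. As $H$ is finitely generated and $G$ is finitely presentable, $N$ is the normal closure of a finite set. Only finitely many of the commutators are needed to express the members of that set.
\end{proof}

We can now change the group of a knot along any homomorphism to a Kervaire group that takes a meridian to a weight element.

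\begin{proposition}\label{P: change}
Let $K\subset M$ be a knot with meridian $\mu$, let $G$ be a Kervaire group with weight element $g$, and let $\phi:\pi(K)\to G$ be a homomorphism with $\phi(\mu)=g$. Then there is a concordance $W$ from $K$ to a knot $K'$ such that
\[
\pi(K')\cong\pi(W)\cong G,
\]
where the first isomorphism is induced by inclusion and the second turns $\pi(K)\to\pi(W)$ into $\phi$. Moreover, $g$ is a meridian of $K'$.
\end{proposition}

\begin{proof}
We perform three rounds of surgery, using Lemma \ref{L: surgery} to follow the group. We continue to write $\mu$ for the image of $\mu$ at each stage.

\emph{Step 1: making $\phi$ surjective.} The group $G$ is generated by finitely many conjugates $b_igb_i^{-1}$, $1\leq i\leq r$. Attach $r$ disjoint $0$-handles to $K$. The group becomes $\pi(K)*\langle x_1,\dots,x_r\rangle$, and we extend $\phi$ by sending $x_i$ to $b_igb_i^{-1}$. The extension is onto, so we can choose a preimage $w_i$ of each $b_i$. For each $i$, attach a $1$-handle that identifies the meridians $x_i$ and $w_i\mu w_i^{-1}$. It joins the $i$th new sphere to $K$ and so cancels the $i$th $0$-handle. The result is a knot $K_1$. The meridians that we identified have the same image in $G$, so we obtain a surjection $\psi:\pi(K_1)\to G$ whose composite with $\pi(K)\to\pi(K_1)$ is $\phi$.

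\emph{Step 2: killing the kernel.} By Theorem \ref{T: nec} and Lemma \ref{L: kernel}, $\ker\psi$ is the normal closure of commutators $[s_1,\mu],\dots,[s_t,\mu]$ with $\psi(s_j)=1$. Let $B$ be a small ball in the interior of $M$ that meets $K_1$ in a standard disk. Join $B-K_1$ to the basepoint so that $\mu$ generates the image of $\pi_1(B-K_1)\cong\Z$. Choose disjoint embedded arcs $a_1,\dots,a_t$, where $a_j$ leaves $K_1$ inside $B$, follows a loop representing $s_j$, and returns to $K_1$ inside $B$. Surgery along thin $1$-handles with these cores imposes the relations $\mu=s_j\mu s_j^{-1}$. It gives a submanifold $K_2$, consisting of $K_1$ with $t$ tubes, for which $\psi$ induces an isomorphism $\pi(K_2)\cong G$.

\emph{Step 3: cancelling the tubes.} Let $c_j\subset K_2$ be a circle that runs once along the $j$th tube, parallel to $a_j$, and closes up by an arc in $K_1\cap B$ avoiding the other tubes. Since $\dim K_2\geq 3$, we may take these circles embedded and disjoint. Push $c_j$ off $K_2$ along a normal field, using the $z$ direction on the tube. The push-off misses $K_1$ and the $1$-handles. It follows $a_j$ and closes up in $B-K_1$, so in $M-K_1$ it is freely homotopic to $s_j\mu^{e}$ for some integer $e$. A full twist of the normal field along the closing arc changes $e$ by $\pm1$, so we can arrange that $e=0$. Since $\psi(s_j)=1$, the push-off is then null-homotopic in $M-K_2$.

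Join $c_j$ to its push-off by the annulus swept out by the normal field, and cap this off by a null-homotopy. We get a singular disk with boundary $c_j$ whose interior misses $K_2$ and $\bd M$. Because $m\geq 5$, general position makes these $t$ disks embedded and disjoint, so they are the cores of disjoint $2$-handles on $K_2$. Surgery along them gives a submanifold $K'$ with $\pi(K')\cong\pi(K_2)\cong G$.

Let $W$ be the stacked trace of all the surgeries. The handles of Step 1 cancel in pairs. So do those of Steps 2 and 3, because $c_j$ meets the belt sphere of the $j$th tube transversely in one point and misses the other tubes. Hence $W\cong K\times I$ is a concordance and $K'$ is a knot. The assertions about $\pi(W)$ and $g$ follow from Lemma \ref{L: surgery}.
\end{proof}

Friedman's classification follows by applying the proposition twice.

\begin{theorem}[{Friedman \cite[Theorem 3.2]{F}}]\label{T: class}
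Let $n\geq 6$, and let $\phi:G\to\bG$ be a homomorphism of groups. The following are equivalent:
\begin{itemize}
\item[(a)] There are a locally-flat PL disk knot $J\subset D^n$ and isomorphisms $\pi(\bd J)\cong G$ and $\pi(J)\cong\bG$ under which inclusion induces $\phi$.
\item[(b)] $G$ and $\bG$ are Kervaire groups, and they have weight elements $g$ and $\bg$ with $\phi(g)=\bg$.
\end{itemize}
When (b) holds, $J$ can be taken to be a smooth knot in the standard smooth disk, with $g$ and $\bg$ meridians of $\bd J$ and $J$.
\end{theorem}

\begin{proof}[Proof of necessity]
Apply Theorem \ref{T: nec} to $\bd J\subset S^{n-1}$ and to $J\subset D^n$. A meridian of $\bd J$ is also a meridian of $J$, and so it provides both $g$ and $\bg$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Let $O\subset S^{n-1}$ be the unknot, and map $\pi(O)\cong\Z$ to $G$ by sending the meridian to $g$. Since $n-1\geq 5$, Proposition \ref{P: change} gives a concordance $W\subset S^{n-1}\times I$ from $O$ to a knot $K$, with $\pi(K)\cong\pi(W)\cong G$. Cap off the end $(S^{n-1},O)$ with the trivial pair $(D^n,D^{n-2})$ to obtain a disk knot $J_0\subset D^n$ with boundary $K$. The map $\pi(O)\to\pi(D^{n-2})$ is an isomorphism, so the van Kampen theorem gives $\pi(W)\cong\pi(J_0)$. Inclusion therefore identifies $\pi(K)$ and $\pi(J_0)$ with the same group $G$, in which $g$ is a meridian.

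Now apply Proposition \ref{P: change} to $J_0\subset D^n$ and $\phi:\pi(J_0)=G\to\bG$, with the basepoint in $S^{n-1}-K$. We obtain a disk knot $J$ with boundary $K$, group $\bG$, and meridian $\bg$. The concordance from $J_0$ to $J$ is a product along the boundary. Hence the map $\pi(K)\to\pi(J)$ induced by inclusion is the composite
\[
G=\pi(K)\overset{\cong}{\longrightarrow}\pi(J_0)\overset{\phi}{\longrightarrow}\bG=\pi(J),
\]
as required. The knot $J$ is smooth, and a smooth triangulation of the pair $(D^n,J)$ makes it a locally-flat PL knot.
\end{proof}

\begin{remark}
The construction of $K$ in the first paragraph is a proof of Kervaire's realization theorem for sphere knots. It is also the only step that needs $n\geq 6$; the second paragraph works for $n\geq 5$.
\end{remark}

Because the second step starts from an arbitrary disk knot, we can prescribe the boundary knot itself. This may be compared with \cite[Corollary 3.4]{F}, whose proof supplies the homomorphism used below.

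\begin{corollary}\label{C: prescribed}
Let $n\geq 5$. If a knot $K\subset S^{n-1}$ bounds a smooth disk knot in $D^n$, then it bounds one whose group is any given Kervaire group $\bG$. In particular, $G$ and $\bG$ are the groups of $\bd J$ and $J$ for some smooth disk knot $J\subset D^5$ if and only if $G$ is the group of a smooth $2$-sphere in $S^4$ and $\bG$ is a Kervaire group.
\end{corollary}

\begin{proof}
Suppose that $K=\bd J_0$. Compose the abelianization $\pi(J_0)\to\Z$ with the map $\Z\to\bG$ that sends the class of a meridian to a weight element, and apply Proposition \ref{P: change}. The last statement follows from this, from Theorem \ref{T: nec}, and from Kervaire's theorem that every smooth $2$-sphere in $S^4$ bounds a smooth $3$-disk in $D^5$ (\cite{Ke2}; see also \cite{Su}).
\end{proof}

\begin{thebibliography}{10}

\bibitem{F} G. Friedman, \emph{Groups of locally-flat disk knots and non-locally-flat sphere knots}, J. Knot Theory Ramifications \textbf{14} (2005), 189--215. Numbering as in arXiv:math/0404143.

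\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, Amer. Math. Soc., 1999.

\bibitem{Ke} M. A. Kervaire, \emph{On higher dimensional knots}, Differential and Combinatorial Topology, Princeton Univ. Press, 1965, pp.~105--119.

\bibitem{Ke2} M. A. Kervaire, \emph{Les n{\oe}uds de dimensions sup\'erieures}, Bull. Soc. Math. France \textbf{93} (1965), 225--271.

\bibitem{Ku} Yu. V. Kuz'min, \emph{The groups of knotted compact surfaces, and central extensions}, Sb. Math. \textbf{187} (1996), 237--257.

\bibitem{Si} J. Simon, \emph{Wirtinger approximations and the knot groups of $F^n$ in $S^{n+2}$}, Pacific J. Math. \textbf{90} (1980), 177--190.

\bibitem{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem{Su} N. S. Sunukjian, \emph{Surfaces in 4-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015), 7950--7978. Numbering as in arXiv:1305.6542.

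\bibitem{Ya} T. Yajima, \emph{Wirtinger presentations of knot groups}, Proc. Japan Acad. \textbf{46} (1970), 997--1000.

\bibitem{Ye} S. Ye, \emph{Homology equivalences of manifolds and zero-in-the-spectrum examples}, arXiv:1301.6233.

\end{thebibliography}

\end{document}
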